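\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\HK}{HK}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rem}[thm]{Remark}

\title[Hilbert-Kunz functions in type ADE]{An elementary computation of the Hilbert-Kunz functions of surface rings of type ADE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

\subsection*{The goal of this paper and the main ideas}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $q=p^e$ with $e\geq 0$. The \emph{Hilbert-Kunz function} of $R=k[X,Y,Z]/(f)$ is
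\[
e\longmapsto \HK(R,q):=\dim_k R/(X^q,Y^q,Z^q).
\]
Its study goes back to Kunz \cite{Ku} and Monsky \cite{Mo83}. We determine it for the \emph{surface rings of type ADE}, which are given by
\begin{itemize}
\item $A_n$: $f=X^{n+1}-YZ$ with $n\geq 0$,
\item $D_{n+2}$: $f=X^2+Y^{n+1}+YZ^2$ with $n\geq 2$,
\item $E_6$: $f=X^2+Y^3+Z^4$,
\item $E_7$: $f=X^2+Y^3+YZ^3$,
\item $E_8$: $f=X^2+Y^3+Z^5$.
\end{itemize}

Type $A_n$ was settled by Kunz \cite[Example 4.3]{Ku}, and the leading coefficients in the $F$-rational cases by Watanabe and Yoshida \cite{WY}. The complete functions in types $D$ and $E$ are due to Brinkmann (cf.\ \cite[Chapter 6]{Br13} and \cite{Br17}). His proof uses the classification of maximal Cohen-Macaulay modules over these rings, their pull-backs to other rings of invariants (partly found by computer), vector bundles on curves and Han's theorem on syzygy gaps.

The shortest other route we know is that of Caminata and De Stefani \cite{CD}. For $k[[x,y]]^G$ with $p\nmid|G|$, they write the $F$-signature function as a sum of Brauer character values. This rests on the Auslander correspondence and on the description of $R^{1/q}$ by Smith and Van den Bergh. To reach the formulas below one also needs the presentation of the ADE rings as rings of invariants in characteristic $p$, the eigenvalues of the elements of the binary polyhedral groups, and a theorem of Huneke and Leuschke \cite{HL}. The hypothesis $p\nmid|G|$ leaves out $D_{n+2}$ when $p$ divides $n$.

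The proof given here involves no groups and no classification, and it depends on no cited result. Its tools are unique factorization in $k[Y,Z]$, Euler's identity and linear algebra. In types $D$ and $E$ we have $f=X^2+g(Y,Z)$, and the task is to find the rank of multiplication by $X^q$ on $R/(Y^q,Z^q)$, a graded algebra of dimension $2q^2$. Apart from the few primes for which this map vanishes, there are three steps.
\begin{enumerate}
\item The map is injective in the degrees $d<q/2$. This follows from one Wronskian estimate, which is the same for all of these rings.
\item Its ranks in the degrees $d$ and $q-1-d$ agree.
\item The total rank is therefore a sum of values of the ordinary Hilbert function of $R$, and this sum is easy to evaluate.
\end{enumerate}

Several ingredients have a history. Brinkmann also passes from $R$ to $k[Y,Z]$, following Brenner (cf.\ \cite[Chapter 4]{Br13}). The duality in step (2) was used by Sannai and Watanabe \cite{SW} to bound the $F$-signature from above, and they observed that their asymptotic bound is attained by rational double points; see also Pande \cite{Pa}. In step (1) either a Wronskian is non-zero and gives a degree bound, or a $p$-th root can be extracted. This alternative is the mechanism of Mason's theorem, which Monsky \cite{Mo06} applied to syzygy gaps. It also underlies the argument of Mehta and Ramanathan \cite{MR} on Frobenius pull-backs of semistable bundles. Our contribution is Lemma \ref{key}, an estimate which survives the extraction of $p$-th roots and is exactly strong enough to meet the duality in the middle degree.

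We call $p$ \emph{bad} if $p=2$ in type $D$, if $p\in\{2,3\}$ in types $E_6$ and $E_7$, and if $p\in\{2,3,5\}$ in type $E_8$. All other primes are \emph{good}.

\begin{mainthm}[Kunz, Brinkmann; cf.\ Section \ref{sec:hk}]
For all $p$ and $e$, with $r:=q\bmod (n+1)$,
\[
\HK(A_n,q)=\Bigl(2-\frac1{n+1}\Bigr)q^2-r+\frac{r^2}{n+1}.
\]
If $R$ is of type $D$ or $E$, $p$ is bad and $e\geq1$, then $\HK(R,q)=2q^2$. If $p$ is good or $e=0$, then
\begin{align*}
\HK(D_{n+2},q)&=\Bigl(2-\frac1{4n}\Bigr)q^2-\frac{r+1}2+\frac{r^2}{4n}\qquad\text{with } r:=q\bmod 2n,\\
\HK(E_6,q)&=\Bigl(2-\frac1{24}\Bigr)q^2-\frac{23}{24},\\
\HK(E_7,q)&=\Bigl(2-\frac1{48}\Bigr)q^2-\begin{cases}47/48&\text{if } q\equiv\pm1,\pm7\pmod{24},\\ 71/48&\text{otherwise,}\end{cases}\\
\HK(E_8,q)&=\Bigl(2-\frac1{120}\Bigr)q^2-\begin{cases}119/120&\text{if } q\equiv\pm1,\pm11\pmod{30},\\ 191/120&\text{otherwise.}\end{cases}
\end{align*}
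\end{mainthm}

\subsection*{Summary of the paper}
Section \ref{sec:bound} contains the Wronskian estimate. In Section \ref{sec:rank} we express the Hilbert-Kunz function through the Hilbert function and compute the latter. Section \ref{sec:hk} evaluates the resulting sums.

\subsection*{Notations and conventions}
\begin{itemize}
\item $\N$ contains $0$, and $a\bmod m$ lies in $\{0,\dots,m-1\}$. We put $\{x\}:=x-\lfloor x\rfloor$.
\item $P:=k[Y,Z]$. The subscripts $Y$ and $Z$ denote partial derivatives.
\item $\ord_\pi F$ is the multiplicity of the prime $\pi\in P$ in $F$.
\end{itemize}

\section{A degree bound in two variables}\label{sec:bound}

\begin{setup}\label{setup}
Let $R=P[X]/(X^2+g)=P\oplus PX$ be of type $D$ or $E$. We give $X,Y,Z$ the degrees $\alpha,\beta,\gamma$ from the following table. The numbers $b,c,N$ will be needed from Lemma \ref{hilb} on.
\[
\begin{array}{c|c|c|c|c}
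\text{type}&g&(\alpha,\beta,\gamma)&(b,c)&N\\ \hline
D_{n+2}&Y(Y^n+Z^2)&(n+1,2,n)&(2,n)&n\\
E_6&Y^3+Z^4&(6,4,3)&(3,3)&6\\
E_7&Y(Y^2+Z^3)&(9,6,4)&(3,4)&12\\
E_8&Y^3+Z^5&(15,10,6)&(3,5)&30
\end{array}
\]
In every row $g$ is homogeneous, and
\[
\deg g=2\alpha,\qquad \beta+\gamma=\alpha+1,\qquad \frac1b+\frac1c-\frac12=\frac1N.
\]
If $p$ is good, then $p$ is odd, $p\nmid\beta$, and $p\nmid\gamma$ unless $Y\mid g$. Moreover $g$ is then squarefree. Indeed, the binomial $Y^i+Z^j$ occurring in $g$ has $p\nmid j$, so it is coprime to its derivative $jZ^{j-1}$, and it is also coprime to $Y$.
\end{setup}

\begin{lem}\label{key}
Let $p$ be good and let $F\neq0$ be a homogeneous element of the ideal $(Y^q,Z^q)$ of $P$. Write $g^q/F^2=L/M$ with $L,M\in P$ coprime. Then $\deg M\geq q$.
\end{lem}

\begin{proof}
Note that $L$ and $M$ are homogeneous, being factors of $g^q$ and $F^2$. We use induction on $e$. If $q=1$, then $F$ is not constant and $g$ is squarefree, so $M$ is not constant.

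Let $q>1$ and write $F=uY^q+vZ^q$ with $u,v$ homogeneous of degrees $\deg F-q\beta$ and $\deg F-q\gamma$. Dividing $F$ by $\gcd(u,v)$ replaces $M$ by a divisor of $M$, so we may assume that $u$ and $v$ are coprime. Put
\[
W:=uv_Z-vu_Z,\qquad W':=uv_Y-vu_Y.
\]
The degrees of $u$ and $v$ are congruent modulo $p$, so Euler's identity gives
\begin{equation}\label{euler}
\beta YW'+\gamma ZW=0.
\end{equation}

\emph{Case 1: $W=0$.} Then $W'=0$ as well, since $p\nmid\beta$. As $u$ and $v$ are coprime, each of them divides both of its own partial derivatives. These derivatives therefore vanish, and $u,v$ are $p$-th powers. Thus $F=F_1^p$ with $F_1\in(Y^{q/p},Z^{q/p})$ homogeneous. Since $g^q/F^2=(g^{q/p}/F_1^2)^p$, induction yields $\deg M\geq p\cdot(q/p)=q$.

\emph{Case 2: $W\neq0$.} Put $H:=Mg^{(q+1)/2}/F$. Then $H^2=LMg$, so $H$ is a polynomial. Every prime factor of $Fg$ divides $LF^2=Mg^q$, hence $Mg$, hence $H$. We claim that
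\begin{equation}\label{divides}
YF\ \text{ divides }\ HW.
\end{equation}
From $F_Z=u_ZY^q+v_ZZ^q$ we get
\[
Y^qW=Fv_Z-vF_Z,\qquad Z^qW=uF_Z-Fu_Z,
\]
so every common divisor of $F$ and $F_Z$ divides $W$. For a prime factor $\pi$ of $F$ other than $Y$, this gives $\ord_\pi W\geq\ord_\pi F-1$, and the missing factor $\pi$ is supplied by $H$. Differentiation with respect to $Z$ does not lower the multiplicity of $Y$, so $\ord_YW\geq\ord_YF$. If $Y\mid Fg$, one more factor $Y$ is supplied by $H$. If $Y\nmid Fg$, then $\ord_YF=0$ and $p\nmid\gamma$, and $Y\mid W$ by \eqref{euler}. This proves \eqref{divides}.

Now $\deg H=\deg M+(q+1)\alpha-\deg F$ and $\deg W=2\deg F-q(\alpha+1)-\gamma$. Comparing degrees in \eqref{divides}, we find
\[
\beta+\deg F\leq\deg M+\deg F+\alpha-\gamma-q,
\]
that is, $\deg M\geq q+\beta+\gamma-\alpha=q+1$.
\end{proof}

\section{From the Hilbert function to the Hilbert-Kunz function}\label{sec:rank}

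We keep Setup \ref{setup} and put $Q:=R/(Y^q,Z^q)$. The monomials $X^\varepsilon Y^iZ^j$ with $\varepsilon\in\{0,1\}$ and $i,j\in\N$ form a basis of $R$, and those with $i,j<q$ form a basis of $Q$. Hence
\begin{equation}\label{hkrank}
\HK(R,q)=2q^2-\dim_kX^qQ.
\end{equation}

\begin{prop}\label{rank}
Let $p$ be good and put $d^*:=\min(d,q-1-d)$. Then
\[
\dim_kX^qQ=\sum_{d=0}^{q-1}\dim_kR_{d^*}.
\]
\end{prop}

\begin{proof}
Let $\rho_d:=\dim_kX^qQ_d$ for $d\in\Z$. It suffices to show that $\rho_d=\dim_kR_d$ for $d<q/2$ and that $\rho_d=\rho_{q-1-d}$ for all $d$.

Let $d<q/2$ and suppose that $s+tX\in R_d$, with $s,t\in P$, is such that
\[
X^q(s+tX)=s(-g)^{(q-1)/2}X+t(-g)^{(q+1)/2}
\]
vanishes in $Q$. Then $sg^{(q-1)/2}$ and $tg^{(q+1)/2}$ both lie in $(Y^q,Z^q)P$. If one of them is non-zero, call it $F$. The fraction $g^q/F^2$ equals $g/s^2$ or $1/(t^2g)$, and the displayed denominator has degree $2d<q$ in either case. This contradicts Lemma \ref{key}. So $s=t=0$, and $\rho_d=\dim_kR_d$.

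Let $\lambda\colon Q\to k$ take the coefficient of $XY^{q-1}Z^{q-1}$, a monomial of degree $q\alpha+q-1$. The form $(x,y)\mapsto\lambda(xy)$ on $Q$ is non-degenerate. Indeed, a non-zero element $s+tX$ pairs non-trivially with a monomial in $Y,Z$ if $t\neq0$ in $Q$, and with $X$ times such a monomial otherwise. Therefore $\rho_d$ is the rank of the pairing
\[
Q_d\times Q_{q-1-d}\longrightarrow k,\qquad(x,y)\longmapsto\lambda(X^qxy).
\]
Exchanging the two factors gives $\rho_d=\rho_{q-1-d}$.
\end{proof}

\begin{rem}
By Huneke and Leuschke \cite[Theorem 11]{HL}, the number $\dim_kX^qQ$ is the value of the $F$-signature function of $R$ at $q$. Proposition \ref{rank} is thus an exact version, for each $q$, of the asymptotic equality noticed in \cite{SW}. We do not use this interpretation.
\end{rem}

\begin{lem}\label{hilb}
For all $d\in\N$ we have $\dim_kR_d=1-d+\lfloor d/2\rfloor+\lfloor d/b\rfloor+\lfloor d/c\rfloor$.
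\end{lem}

\begin{proof}
We count the basis monomials $X^\varepsilon Y^iZ^j$ of degree $d$.

In type $D_{n+2}$ we have $d=(\varepsilon+2i)+n(\varepsilon+j)$. Each value of $\varepsilon+j$ in $\{0,\dots,\lfloor d/n\rfloor\}$ gives exactly one monomial, except that the value $0$ gives none for odd $d$. The count is $\lfloor d/n\rfloor+1-(d-2\lfloor d/2\rfloor)$, as claimed.

In type $E$, reducing $d=\alpha\varepsilon+\beta i+\gamma j$ modulo $2$, $b$ and $c$ gives the middle columns of the following table. The last column defines a pair $(x,y)\in\N^2$.
\[
\begin{array}{c|ccc|c}
&d\bmod2&d\bmod b&d\bmod c&(x,y)\\ \hline
E_6&j\bmod 2&i\bmod3&i\bmod 3&(\varepsilon+2\lfloor i/3\rfloor,\ \lfloor j/2\rfloor)\\
E_7&\varepsilon&j\bmod3&\varepsilon+2(i\bmod2)&(\lfloor i/2\rfloor,\ \lfloor j/3\rfloor)\\
E_8&\varepsilon&i\bmod3&j\bmod5&(\lfloor i/3\rfloor,\ \lfloor j/5\rfloor)
\end{array}
\]
In each row $\alpha\varepsilon+\beta i+\gamma j=N(x+y+\{d/2\}+\{d/b\}+\{d/c\})$, and the residues together with an arbitrary pair $(x,y)$ determine exactly one triple $(\varepsilon,i,j)$. So the monomials of degree $d$ correspond to the pairs $(x,y)\in\N^2$ whose sum is
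\[
\ell:=d/N-\{d/2\}-\{d/b\}-\{d/c\}=\lfloor d/2\rfloor+\lfloor d/b\rfloor+\lfloor d/c\rfloor-d.
\]
The three fractional parts add up to at most $2-1/N$. Hence $\ell\geq-1$, and there are $\ell+1$ such pairs.
\end{proof}

\section{The Hilbert-Kunz functions}\label{sec:hk}

Only one sum has to be evaluated. For $m\geq1$ and $r:=q\bmod m$, summing an arithmetic progression gives
\begin{equation}\label{sigma}
\sigma_m:=\sum_{j\geq1}\max(q-jm,0)=\frac{q^2}{2m}-\frac q2+\theta_m,\qquad\text{where}\quad\theta_m:=\frac{r(m-r)}{2m}.
\end{equation}
Counting for each $j\geq1$ the indices $d$ with $d\geq jm$, respectively $d^*\geq jm$, we obtain
\begin{equation}\label{floors}
\sum_{d=0}^{q-1}\lfloor d/m\rfloor=\sigma_m,\qquad\sum_{d=0}^{q-1}\lfloor d^*/m\rfloor=\sigma_{2m}.
\end{equation}

\subsection{The case $A_n$}
Put $m:=n+1$. The substitution $X=xy$, $Y=x^m$, $Z=y^m$ identifies $R$ with the span of the monomials $x^sy^t$ with $s\equiv t\pmod m$. Write $d=\min(s,t)$ and $j=(s-t)/m$. The monomial lies outside $(X^q,Y^q,Z^q)$ if and only if $d<q$ and $d+m|j|<mq$. For each $d<q$ this leaves $2q-1-2\lfloor d/m\rfloor$ values of $j$. Thus
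\[
\HK(A_n,q)=2q^2-q-2\sigma_m=\Bigl(2-\frac1m\Bigr)q^2-\frac{r(m-r)}m,
\]
which is the asserted formula.

\subsection{The cases $D$ and $E$ in bad characteristic}
Here $g^{\lfloor p/2\rfloor}\in(Y^p,Z^p)$. This is visible from $g$ for $p=2$ and $p=3$, and from $g^2=Y^6+2Y^3Z^5+Z^{10}$ for $p=5$. Hence $X^p\in(Y^p,Z^p)R$, and so $X^q\in(Y^q,Z^q)R$ for all $e\geq1$. Now \eqref{hkrank} gives $\HK(R,q)=2q^2$. For $e=0$ we have $\HK(R,1)=1$, which is the value at $q=1$ of each of the four formulas in the Main Theorem.

\subsection{The cases $D$ and $E$ in good characteristic}

\begin{thm}\label{uniform}
Let $R$ be of type $D$ or $E$ and let $p$ be good. Then, for all $e\geq0$,
\[
\HK(R,q)=\Bigl(2-\frac1{4N}\Bigr)q^2-\Bigl(\frac18+\theta_{2b}+\theta_{2c}\Bigr).
\]
\end{thm}

\begin{proof}
Proposition \ref{rank}, Lemma \ref{hilb}, \eqref{floors} and \eqref{sigma} give
\[
\dim_kX^qQ=q-\sigma_2+\sigma_4+\sigma_{2b}+\sigma_{2c}
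=\frac{q^2}4\Bigl(\frac1b+\frac1c-\frac12\Bigr)-\theta_2+\theta_4+\theta_{2b}+\theta_{2c}.
\]
Since $q$ is odd, $\theta_2=1/4$ and $\theta_4=3/8$. The claim follows from \eqref{hkrank}.
\end{proof}

It remains to read off the constant $C:=\frac18+\theta_{2b}+\theta_{2c}$. In type $E$ the number $q$ is prime to $6$, so $\theta_6=\frac5{12}$.
\begin{itemize}
\item For $D_{n+2}$ we have $4N=4n$ and, with $r=q\bmod2n$,
\[
C=\frac18+\frac38+\frac{r(2n-r)}{4n}=\frac{r+1}2-\frac{r^2}{4n}.
\]
\item For $E_6$ we have $4N=24$ and $C=\frac18+\frac5{12}+\frac5{12}=\frac{23}{24}$.
\item For $E_7$ we have $4N=48$. If $q\equiv\pm1\pmod8$, that is, $q\equiv\pm1,\pm7\pmod{24}$, then $\theta_8=\frac7{16}$ and $C=\frac{47}{48}$. Otherwise $\theta_8=\frac{15}{16}$ and $C=\frac{71}{48}$.
\item For $E_8$ we have $4N=120$. If $q\equiv\pm1\pmod{10}$, that is, $q\equiv\pm1,\pm11\pmod{30}$, then $\theta_{10}=\frac9{20}$ and $C=\frac{119}{120}$. Otherwise $\theta_{10}=\frac{21}{20}$ and $C=\frac{191}{120}$.
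\end{itemize}
This completes the proof of the Main Theorem. \qed

\end{document}
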